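\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\title{Balanced Sperner families via a difference of maxima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shangguan, Xu and Yang proved that, when $r$ is a prime power, among any
$(r-1)n+1$ pairwise incomparable subsets of $[n]$ one can find $r$ disjoint
nonempty subfamilies with the same union and the same intersection. We give a
much shorter proof. Like theirs, it rests on the topological Tverberg theorem,
but the map is given by a one-line formula and the Sperner condition enters
through a single comparison of signs. The argument also allows repeated sets,
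and in that setting the bound is exact.
\end{abstract}

\section{Introduction}
Write $[n]=\{1,\dots,n\}$. A family $\mathcal F\subseteq 2^{[n]}$ is
\emph{Sperner} if none of its members contains another. Given $r\ge2$, we say
that $\mathcal F$ is \emph{$r$-balanced} if it has $r$ pairwise disjoint
nonempty subfamilies that share both their union and their intersection.

The problem for unions alone was solved by Lindstr\"om~\cite{L72} and
Tverberg~\cite{T71}: any $(r-1)n+1$ nonempty subsets of $[n]$ include $r$
disjoint nonempty subfamilies with a common union. For unions and intersections
together, Lindstr\"om~\cite{L93} showed that $n+2$ sets always form a
$2$-balanced family. Heged\"us~\cite{H26} lowered this number to $n+1$ for sets
of equal size, and predicted that incomparability would be enough.

\begin{conjecture}[\cite{H26}]\label{conj}
Any $n+1$ pairwise incomparable subsets of $[n]$ form a $2$-balanced family.
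\end{conjecture}

Shangguan, Xu and Yang~\cite{SXY} obtained Conjecture~\ref{conj} as the case
$r=2$ of the following result. The purpose of this note is to prove their
theorem in a simpler way.

\begin{theorem}[\cite{SXY}]\label{thm:main}
Suppose that $n\ge1$ and that $r\ge2$ is a power of a prime. If
$\mathcal F\subseteq2^{[n]}$ is Sperner and has more than $(r-1)n$ members,
then $\mathcal F$ is $r$-balanced.
\end{theorem}

We first describe what is taken from~\cite{SXY} and what is new. The plan is
theirs. One regards the members of $\mathcal F$ as the vertices of a simplex,
and maps the simplex continuously to $\mathbb R^n$ so that the image of a point
determines the union and the intersection of the sets in its support. One then
projects along $\boldsymbol1=(1,\dots,1)$ and applies the topological Tverberg
theorem in dimension $n-1$. The difficulty is to recover the dimension lost in
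the projection. In~\cite{SXY} this is done by forcing the image into a
hypersurface on which the projection is injective. That requires a strictly
monotone set function vanishing on $\mathcal F$, its multilinear extension, an
implicitly defined map into the zero set of this extension, and a compactness
argument with several cases to show that the map is continuous.

Our map makes all four steps unnecessary. For each element $a$, it compares the
largest weight of a set containing $a$ with the largest weight of a set missing
$a$. Continuity is clear from the formula, and the signs of the coordinates
follow the heaviest set. Hence, if the heaviest sets of two points are
incomparable, their images cannot differ by a nonzero multiple of
$\boldsymbol1$.

Two ingredients of the formula have earlier sources. Recording a set together
with its complement is the device used in the linear algebra proof
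in~\cite{H26}. Replacing sums by maxima is the basic idea of max-plus
convexity; see Gaubert and Meunier~\cite{GM} for Radon and Tverberg theorems in
that setting. No result of these two papers, or of~\cite{SXY}, is used in our
proofs.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
Let $\Delta^N$ be the simplex of all
$\boldsymbol\lambda=(\lambda_0,\dots,\lambda_N)$ with nonnegative entries
summing to $1$. The \emph{support} of $\boldsymbol\lambda$ is
$S(\boldsymbol\lambda)=\{i:\lambda_i>0\}$. The only result we quote is the
topological Tverberg theorem, due to B\'ar\'any, Shlosman and Sz\H{u}cs for
primes and to \"Ozaydin and Volovikov for prime powers.

\begin{theorem}[\cite{BSS,O87,V96}]\label{thm:tverberg}
If $r\ge2$ is a prime power, $d\ge1$, and
$g:\Delta^{(r-1)(d+1)}\to\mathbb R^d$ is continuous, then $g$ takes the same
value at some $r$ points with pairwise disjoint supports.
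\end{theorem}

Let $N=(r-1)n$ and fix distinct members $F_0,\dots,F_N$ of $\mathcal F$. Since
$F_0$ and $F_1$ are incomparable, $n\ge2$. For $\boldsymbol\lambda\in\Delta^N$
and $a\in[n]$, put
\[
u_a=\max\{\lambda_i:a\in F_i\},\qquad v_a=\max\{\lambda_i:a\notin F_i\},
\]
where $\max\varnothing=0$, and define
$f=(f_1,\dots,f_n):\Delta^N\to\mathbb R^n$ by
\[
f_a(\boldsymbol\lambda)=\frac{u_a-v_a}{\max\{u_a,v_a\}}.
\]
The denominator equals $\max_i\lambda_i>0$, so $f$ is continuous.

\begin{lemma}\label{lem}
Let $\boldsymbol\lambda\in\Delta^N$, and let $\lambda_h$ be a largest entry of
$\boldsymbol\lambda$. Then:
\begin{enumerate}
\item[\textup{(i)}]
$\bigcap_{i\in S(\boldsymbol\lambda)}F_i=\{a:f_a(\boldsymbol\lambda)=1\}$ and
$\bigcup_{i\in S(\boldsymbol\lambda)}F_i=\{a:f_a(\boldsymbol\lambda)\ne-1\}$;
\item[\textup{(ii)}]
$f_a(\boldsymbol\lambda)\ge0$ for $a\in F_h$, and
$f_a(\boldsymbol\lambda)\le0$ for $a\notin F_h$.
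\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem}]
We have $f_a(\boldsymbol\lambda)=1$ exactly when $v_a=0$, that is, when every
set of positive weight contains $a$. Likewise $f_a(\boldsymbol\lambda)=-1$
exactly when $u_a=0$, that is, when no set of positive weight contains $a$.
This is~(i). For~(ii), note that $u_a=\lambda_h\ge v_a$ if $a\in F_h$, and
$v_a=\lambda_h\ge u_a$ if $a\notin F_h$.
\end{proof}

Now apply Theorem~\ref{thm:tverberg}, with $d=n-1$, to
\[
g=(f_1-f_n,\dots,f_{n-1}-f_n):\Delta^{(r-1)n}\to\mathbb R^{n-1}.
\]
We obtain $r$ points with pairwise disjoint supports and the same image under
$g$. Let $\boldsymbol\lambda$ and $\boldsymbol\mu$ be any two of them. The
equality $g(\boldsymbol\lambda)=g(\boldsymbol\mu)$ says that, for some real
number $t$,
\begin{equation}\label{eq:shift}
f_a(\boldsymbol\lambda)-f_a(\boldsymbol\mu)=t\qquad\text{for all }a\in[n].
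\end{equation}
Let $\lambda_h$ and $\mu_k$ be largest entries of $\boldsymbol\lambda$ and
$\boldsymbol\mu$. The supports are disjoint, so $h\ne k$, and the Sperner
condition shows that $F_h\setminus F_k$ and $F_k\setminus F_h$ are both
nonempty. By Lemma~\ref{lem}(ii), taking $a\in F_h\setminus F_k$
in~\eqref{eq:shift} gives $t\ge0$, and taking $a\in F_k\setminus F_h$ gives
$t\le0$. Hence $t=0$.

Thus $f$ itself has the same value at all $r$ points. By Lemma~\ref{lem}(i),
the $r$ disjoint nonempty subfamilies indexed by their supports have the same
union and the same intersection. Theorem~\ref{thm:main} follows.\qed

\section{Some remarks}
For $r=2$, Theorem~\ref{thm:tverberg} is the topological Radon theorem of
Bajm\'oczy and B\'ar\'any~\cite{BB}, a consequence of the Borsuk--Ulam theorem.
So nothing deeper is needed for Conjecture~\ref{conj}. As in~\cite{SXY}, the
assumption that $r$ is a prime power is used only to invoke
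Theorem~\ref{thm:tverberg}, and we do not remove it.

The $n$ singletons show that Theorem~\ref{thm:main} is sharp for $r=2$. For
$r\ge3$ and large $n$, a construction in~\cite{SXY} shows that the bound cannot
be lowered by more than $2(r-1)\lceil\log_2(r-1)\rceil$. If sets may be
repeated, the same map $f$ gives the exact threshold.

\begin{prop}\label{prop}
Let $r\ge2$ be a prime power, $n\ge1$ and $N=(r-1)n$. Let
$F_0,\dots,F_N\subseteq[n]$ be sets, not necessarily distinct, none of which is
a proper subset of another. Then there are pairwise disjoint nonempty sets
$I_1,\dots,I_r\subseteq\{0,\dots,N\}$ such that neither
$\bigcup_{i\in I_j}F_i$ nor $\bigcap_{i\in I_j}F_i$ depends on $j$. The
statement is false for $N$ sets in place of $N+1$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop}]
If some $F_i$ is $\varnothing$ or $[n]$, then all the sets are equal, and any
$r$ distinct one-element index sets will do. Otherwise $n\ge2$, and we follow
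Section~\ref{sec:proof}. The only new task is to show that $t=0$
in~\eqref{eq:shift} when $F_h$ and $F_k$ are the same set $F$.

Put $\beta=\max\{\lambda_i:F_i\ne F\}$. Every $F_i\ne F$ misses an element of
$F$ and contains an element outside $F$. Therefore, at the point
$\boldsymbol\lambda$, we have
$\max_{a\in F}v_a=\beta=\max_{a\notin F}u_a$. Also $u_a=\lambda_h$ for
$a\in F$, and $v_a=\lambda_h$ for $a\notin F$. It follows that
\[
\min_{a\in F}f_a(\boldsymbol\lambda)+\max_{a\notin F}f_a(\boldsymbol\lambda)
=\Bigl(1-\frac{\beta}{\lambda_h}\Bigr)+\Bigl(\frac{\beta}{\lambda_h}-1\Bigr)=0.
\]
The corresponding sum for $\boldsymbol\mu$ vanishes for the same reason.
By~\eqref{eq:shift} the two sums differ by $2t$, so $t=0$.

For the last assertion, take $r-1$ copies of each singleton. If $r$ disjoint
nonempty index sets had a common union, then for any $a$ in that union each of
them would index its own copy of $\{a\}$. There are only $r-1$ such copies.
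\end{proof}

\end{document}
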